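\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\let\ol\overline
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
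\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\title{Residual irreducibility via Frobenius tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Patrikis, Snowden, and Wiles that the irreducible constituents of a semi-simple compatible system of Galois representations stay irreducible and distinct modulo $\ell$, for $\ell$ in a set of density~1. Earlier proofs combine Larsen's theorem on hyperspecial image with an arithmetic study of the abelian part of the system. We need neither. Instead, we reduce the tori through suitable Frobenius elements modulo $\ell$, and show that the group they generate has the same roots as the algebraic monodromy group.
\end{abstract}

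\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the following result of Patrikis, Snowden, and Wiles:

\begin{theorem}[Informal version]
For a density~1 set of primes $\ell$, irreducibility in a compatible system survives reduction modulo $\ell$.
\end{theorem}

We first give the exact statement and recall how it has been proved before. We then describe the two steps of our argument.

\subsection{The main theorem}

Fix number fields $F$ and $E$. The absolute Galois group of a field $L$ is denoted $\Gamma_L$. If $\Pi$ is a set of rational primes, $\Sigma(\Pi)$ denotes the set of places of $E$ dividing a member of $\Pi$. By a \emph{compatible system} with coefficients in $E$ we mean a family of continuous representations $\rho_v \colon \Gamma_F \to \GL_n(E_v)$, indexed by $v \in \Sigma(\Pi)$, with the following property. For each place $w$ of $F$ outside some finite set $S$ there is a polynomial $P_w \in E[x]$ such that, whenever $v$ and $w$ have different residue characteristics, $\rho_v$ is unramified at $w$ and $\rho_v(\Frob_w)$ has characteristic polynomial $P_w$. A bar over a representation indicates the reduction of a stable lattice, and density means Dirichlet density.

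\begin{theorem} \label{thm:main}
Let $\Pi$ be a set of primes of density~1 and let $\{\rho_v\}_{v \in \Sigma(\Pi)}$ be a compatible system of semi-simple representations. Write $\rho_v \otimes \ol{E}_v = \bigoplus_i \rho_{v,i}^{\oplus m_{v,i}}$ with the $\rho_{v,i}$ irreducible and pairwise non-isomorphic. Then $\Pi$ has a subset $\Pi'$ of density~1 such that, for each $v \in \Sigma(\Pi')$, the reductions $\ol{\rho}_{v,i}$ are again irreducible and pairwise non-isomorphic.
\end{theorem}

This is \cite[Theorem~1.2]{psw}, where the system is also required to be crystalline outside $S$ with bounded Hodge--Tate weights. The Hodge--Tate regular case had been treated by Barnet-Lamb, Gee, Geraghty, and Taylor \cite[Proposition~5.3.2]{blggt}. The Hodge-theoretic hypothesis was removed by B\"ockle and Hui \cite{bh}, who also allow $\rho_v$ to take values in $\GL_n(\ol{E}_v)$.

These proofs show that the Galois image has bounded index in the integral points of a reductive group scheme. For the semi-simple part of the group they quote a deep theorem of Larsen \cite[Theorem~3.17]{larsen}. For the toral part, \cite{blggt} and \cite{psw} use class field theory and $\ell$-adic Hodge theory, while \cite{bh} proves that the potentially abelian quotients form a compatible system. We use none of these results, and we neither prove nor need the bound on the index.

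\subsection{Good tori} \label{ss:good}

For each prime $\ell$, fix an embedding $\ol{\bQ} \subset \ol{\bQ}_{\ell}$ and a lift $\sigma_{\ell} \in \Gamma_{\bQ_{\ell}} \subset \Gamma_{\bQ}$ of Frobenius that fixes a $d$th root of $\ell$ for every $d$. Such a lift exists because a compatible sequence of roots of $\ell$ generates a totally ramified extension.

Let $\Gamma \subset \GL_n(\bZ_{\ell})$ be a closed subgroup whose Zariski closure $G/\bQ_{\ell}$ is connected and reductive. Tori in $G$ are always defined over $\bQ_{\ell}$. We write $X(T)$ for the geometric character group of such a torus $T$. It is generated by the \emph{weights} of $T$, meaning the characters that occur in $\ol{\bQ}_{\ell}^{\,n}$. We make three definitions:
\begin{itemize}
\item The \emph{type} of a maximal torus $T$ is the polynomial $\det(1-x\sigma_{\ell} \mid X(T))$.
\item A maximal torus $T$ is \emph{good} if it contains an element $\gamma \in \Gamma$ at which distinct weights take values that are distinct in $\ol{\bF}_{\ell}$.
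\item $\Gamma$ has \emph{enough good tori} if every maximal torus of $G$ has the type of a good one.
\end{itemize}
For example, when $G=\GL_2$ the last condition asks for two elements of $\Gamma$: one whose reduction has distinct eigenvalues in $\bF_{\ell}$, and one whose reduction has no eigenvalue in $\bF_{\ell}$. These reductions have no common eigenvector over $\ol{\bF}_{\ell}$, so $\Gamma$ is residually absolutely irreducible.

Given a compatible system $\{\rho_{\ell}\}$ with coefficients in $\bQ$, we conjugate $\rho_{\ell}$ into $\GL_n(\bZ_{\ell})$ and let $G_{\ell}$ be the Zariski closure of its image. The main theorem follows quickly from the next two results, proved in \S\ref{s:frob} and \S\ref{s:red} respectively.

\begin{theorem} \label{thm:enough}
Let $\{\rho_{\ell}\}_{\ell \in \Pi}$ be a compatible system of semi-simple representations with coefficients in $\bQ$ such that each $G_{\ell}$ is connected. Then $\im(\rho_{\ell})$ has enough good tori for all $\ell \in \Pi$ outside a set of density~0.
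\end{theorem}

\begin{theorem} \label{thm:local}
Let $\Gamma$ be as above, and let $A(\Gamma)$ be its $\bZ_{\ell}$-span in $\rM_n(\bZ_{\ell})$. If $\Gamma$ has enough good tori and $\ell>2n^2$, then the algebra $A(\Gamma) \otimes \ol{\bF}_{\ell}$ is semi-simple.
\end{theorem}

The main idea is to work with the span of $\Gamma$ in place of $\Gamma$. A good torus may contain few elements of $\Gamma$. However, the projections onto its weight spaces are polynomials in the single element $\gamma$ with integral coefficients, so the span of $\Gamma$ modulo $\ell$ contains an entire algebraic torus. These tori generate a connected algebraic group $H$ over $\bF_{\ell}$. The roots of $H$ are among those of $G$, and a comparison of types shows that none is missing. Highest weight theory then finishes the proof.

\begin{remark}
Frobenius tori were introduced by Serre \cite{serre}. Larsen and Pink showed how to prescribe their types, and drew density~1 conclusions, among them that $G_{\ell}$ is unramified \cite[\S\S 7--8]{lp}. The plan of using tori of all types to make the residual image large is Larsen's \cite{larsen}, and Frobenius tori with good reduction also appear in \cite{lp2}. Theorem~\ref{thm:enough} is a variant of results in these papers, and Lemmas~\ref{lem:generic} and~\ref{lem:realize} are adapted from \cite[\S 4 and Proposition~7.3]{lp}.

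Our argument is shorter for three reasons. First, Lemma~\ref{lem:density} replaces the construction of linearly disjoint splitting fields. Second, $H$ is algebraic by definition, so we need neither buildings nor the subgroup structure of finite groups of Lie type, and the center requires no separate treatment. Third, we count roots with a classical identity from invariant theory. The characteristic~0 analogue of this step in \cite[\S 2.3]{hz} relies on the case-by-case result \cite[Theorem~2.1]{lp}.
\end{remark}

\section{The tori through Frobenius elements} \label{s:frob}

In this section we prove Theorem~\ref{thm:enough}. The only result on compatible systems that we quote is the following; see \cite{serre} or \cite[Propositions~6.12 and~6.14]{lp}.

\begin{theorem}[Serre] \label{thm:serre}
Let $\{\rho_{\ell}\}_{\ell \in \Pi}$ be a compatible system of semi-simple representations with coefficients in $\bQ$.
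\begin{enumerate}
\item[(a)] There is a finite Galois extension $F^{\circ}/F$ such that $\rho_{\ell}^{-1}(G_{\ell}^{\circ})=\Gamma_{F^{\circ}}$ for all $\ell$.
\item[(b)] There is a subgroup $\Lambda \subset \bZ^n$ such that, for all $\ell$, the weights $\chi_1, \ldots, \chi_n$ of any maximal torus of $G_{\ell}^{\circ}$, listed with multiplicity, can be ordered so that $\Lambda=\{m : \sum m_i \chi_i=0\}$.
\end{enumerate}
\end{theorem}

Fix a system as in Theorem~\ref{thm:enough}. Choose $N \ge 1$ so that $\Lambda$ is generated by vectors with entries in $[-N,N]$, and call a vector in $\bZ^n$ \emph{short} if its entries lie in this range. Let $P$ be a monic polynomial over $\bQ$ or $\ol{\bQ}_{\ell}$ with non-zero roots $a_1, \ldots, a_n$. A \emph{short relation} of $P$ is a short vector $m$ with $\prod a_i^{m_i}=1$. Let $X(P)$ be the quotient of $\bZ^n$ by the span of the short relations. The class $[a_i]$ of the $i$th basis vector depends only on the number $a_i$, and a field automorphism $\tau$ fixing $P$ acts on $X(P)$ by $\tau[a]=[\tau a]$.

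Let $c$ be the number of short vectors in $\Lambda$. We call $P$ \emph{generic} if it has exactly $c$ short relations, and we call an element of $G_{\ell}$ generic if its characteristic polynomial is.

\begin{lemma} \label{lem:generic}
The generic elements form a non-empty Zariski open subset of $G_{\ell}$. A generic element $g \in G_{\ell}(\bQ_{\ell})$, with characteristic polynomial $P$, lies in a unique maximal torus $T$. Distinct weights of $T$ take distinct values at $g$, and $X(T) \cong X(P)$ as $\Gamma_{\bQ_{\ell}}$-modules.
\end{lemma}

\begin{proof}
The eigenvalues of any $g \in G_{\ell}(\ol{\bQ}_{\ell})$ are the values $\chi_i(t)$ of the weights at some point $t$ of a maximal torus. They satisfy the $c$ short relations in $\Lambda$. Thus $g$ is generic exactly when $t$ avoids the kernels of the finitely many non-zero characters $\sum m_i \chi_i$ with $m$ short, and so generic elements exist. The tuples with more than $c$ short relations form a closed subset of $\bG_m^n$, with closed image in $\bG_m^n/S_n$. Hence genericity is an open condition.

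Now let $g \in G_{\ell}(\bQ_{\ell})$ be generic, and let $T$ be a maximal torus containing its semi-simple part $t$. The $\chi_i(t)$ satisfy the same short relations as the $\chi_i$. So distinct weights take distinct values at $t$, and $[\chi_i(t)] \mapsto \chi_i$ is an equivariant isomorphism $X(P) \to X(T)$. Every root is a difference of weights, so $t$ is regular, that is, its connected centralizer is $T$. It follows that $T$ is unique and that $g=t$.
\end{proof}

\begin{lemma} \label{lem:realize}
Let $T$ be a maximal torus of $G_{\ell}$. There is a place $w \notin S$ such that $P_w$ is generic and $X(P_w) \cong X(T)$ as $\Gamma_{\bQ_{\ell}}$-modules.
\end{lemma}

\begin{proof}
Put $\Gamma=\im(\rho_{\ell})$ and $G=G_{\ell}$. Let $U$ be the set of $G(\bQ_{\ell})$-conjugates of regular elements of $T(\bQ_{\ell})$. It is open in $G(\bQ_{\ell})$, since $(g,t) \mapsto gtg^{-1}$ is a submersion where $t$ is regular. By a theorem of Chevalley \cite[Corollary~7.9]{borel}, $\Lie(\Gamma)$ has the same derived algebra as its algebraic hull $\Lie(G)$. Thus $\Gamma$ contains a neighborhood of the identity in $G^{\der}(\bQ_{\ell})$, and with it a regular element of $T$.

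The set $U \cap \Gamma$ is therefore non-empty, so it contains a coset of an open subgroup of $\Gamma$. As $G$ is connected, such a coset is Zariski dense. The generic elements of $U \cap \Gamma$ thus form a non-empty open subset of $\Gamma$. By Chebotarev's theorem, this subset contains some $\rho_{\ell}(\Frob_w)$ with $w \notin S$ and $w \nmid \ell$. Now apply Lemma~\ref{lem:generic}.
\end{proof}

The torus through $\rho_{\ell}(\Frob_w)$ need not be good, but the torus through $\rho_p(\Frob_w)$ is good for all large $p$. The next lemma lets us exploit this.

\begin{lemma} \label{lem:density}
Let $B$ be a set of primes and let $b \ge 1$. Suppose that for each $\ell \in B$ there is a Galois extension $L_{\ell}/\bQ$ of degree at most $b$ such that $\sigma_p$ is conjugate to $\sigma_{\ell}$ in $\Gal(L_{\ell}/\bQ)$ for only finitely many $p \in B$. Then $B$ has density~0.
\end{lemma}

\begin{proof}
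For a finite Galois extension $L/\bQ$, let $Z_L \subset \Gamma_{\bQ}$ be the set of elements that are conjugate in $\Gal(L/\bQ)$ to $\sigma_p$ for infinitely many $p \in B$. This is a union of cosets of $\Gamma_L$, and it shrinks as $L$ grows. It contains $\sigma_p$ for all but finitely many $p \in B$. By Chebotarev's theorem, the upper density of $B$ is at most the Haar measure $\mu(Z_L)$.

Each coset of $\Gamma_L$ in $Z_L$ can be written $\tau \Gamma_L$, where $\tau$ is conjugate to $\sigma_{\ell}$ for some $\ell \in B$. Its subset $\tau \Gamma_{LL_{\ell}}$ has relative measure at least $1/b$, and by hypothesis is disjoint from $Z_{L_{\ell}}$. Let $L'$ be the compositum of $L$ and these fields $L_{\ell}$, one for each coset. Then $\mu(Z_{L'}) \le (1-1/b)\mu(Z_L)$. Repeating this step makes $\mu(Z_L)$ as small as we like.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enough}]
A type is, up to sign, a product of cyclotomic polynomials of total degree at most $n$, so there are finitely many. Fix one, say $f$, and let $B$ be the set of $\ell \in \Pi$ such that $G_{\ell}$ has a maximal torus of type $f$ but no good one of that type. We must show that $B$ has density~0.

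Let $\ell \in B$. By Lemma~\ref{lem:realize}, there is a generic $P_w$ with $\det(1-x\sigma_{\ell} \mid X(P_w))=f$. Let $L_{\ell}$ be its splitting field, which has degree at most $n!$. For all but finitely many $p \in \Pi$, the place $w$ does not divide $p$ and distinct roots of $P_w$ remain distinct in $\ol{\bF}_p$. For such $p$, Lemma~\ref{lem:generic} shows that $\rho_p(\Frob_w)$ lies in a good torus of type $\det(1-x\sigma_p \mid X(P_w))$. If $\sigma_p$ is conjugate to $\sigma_{\ell}$ in $\Gal(L_{\ell}/\bQ)$ then this type is $f$, and so $p \notin B$. Thus Lemma~\ref{lem:density} applies.
\end{proof}

\section{Reduction modulo \texorpdfstring{$\ell$}{l}} \label{s:red}

We write $K=\ol{\bQ}_{\ell}$, with ring of integers $\cO$ and residue field $k=\ol{\bF}_{\ell}$, and we put $\sigma=\sigma_{\ell}$. Until \S\ref{ss:proof}, the groups $\Gamma$ and $G$ satisfy the hypotheses of Theorem~\ref{thm:local}.

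\subsection{Some invariant theory}

The following well-known identity (see \cite[\S 6]{springer}) recovers the number of roots of a group from the types of its tori.

\begin{lemma} \label{lem:lcm}
Let $\Phi \subset X$ be the roots of a reduced root datum of rank $r$, let $W$ be the Weyl group, and let $\theta$ be an automorphism of $X$ of finite order normalizing $W$. Then the least common multiple of the polynomials $\det(1-xs\theta)$, for $s \in W$, has degree $r+\frac{1}{2}\#\Phi$.
\end{lemma}

\begin{proof}
Let $R$ be the symmetric algebra of $X \otimes \bC$. By Chevalley's theorem \cite[V.5]{bourbaki}, $R^W$ is a polynomial ring on homogeneous generators whose degrees $d_1, \ldots, d_r$ add up to $r+\frac{1}{2}\#\Phi$, and $R=R^W \otimes C$ for a finite-dimensional graded subspace $C$. Since $W$ and $\theta$ generate a finite group, we can take $C$ to be stable under both, and the generators to be eigenvectors of $\theta$, with eigenvalues $\epsilon_i$. Put $Q=\prod (1-\epsilon_i x^{d_i})$. The graded traces of $s\theta$ on $R$ and $R^W$ are $1/\det(1-xs\theta)$ and $1/Q$. Hence
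\begin{displaymath}
Q=q_s \cdot \det(1-xs\theta),
\end{displaymath}
where the polynomial $q_s$ is the graded trace of $s\theta$ on $C$. As $C^W$ consists of the constants, the average of the $q_s$ is~1. So the $q_s$ have no common factor, and $Q$ is the least common multiple.
\end{proof}

\subsection{The types occurring in \texorpdfstring{$G$}{G}}

\begin{lemma} \label{lem:qs}
Good tori are unramified, and $G$ is quasi-split.
\end{lemma}

\begin{proof}
Let $T$ be a good torus and $\gamma$ an element as in the definition. If $\tau$ is in the inertia group and $\chi$ is a weight, then $(\tau\chi)(\gamma)=\tau(\chi(\gamma))$ has the same reduction as $\chi(\gamma)$, and so $\tau\chi=\chi$. Thus $T$ is unramified. In particular, $G$ splits over an unramified extension.

For any torus $T$, let $\nu(T)$ be the rank of $X(T)^{\sigma}$. If $T$ is unramified, this is its split rank. If $T$ is maximal, it is the order of vanishing of its type at $x=1$. Let $T_0$ be a maximal split torus of $G$. Since there are enough good tori, we have $\nu(T) \le \dim T_0$ for every maximal torus $T$ of $G$, and hence for every torus in $G$.

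Suppose $G$ is not quasi-split. Then the derived group $M$ of the centralizer of $T_0$ is non-trivial and anisotropic. By Kneser's theorem \cite[Theorem~6.5]{pr}, an anisotropic, simply connected, absolutely almost simple group over an $\ell$-adic field has the form $\SL_1(D)$. So the universal cover of $M$ has a factor $\Res_{L/\bQ_{\ell}} \SL_1(D)$, where $D$ is a central division algebra over $L$ of degree $d>1$. The Levi subgroups of $G$ split over any field that splits $G$, so $L/\bQ_{\ell}$ is unramified. The field $L'=L[y]/(y^d-\ell)$, like every extension of $L$ of degree $d$, embeds in $D$ \cite[XIII.3]{local}. Its elements of norm~1 over $L$ give a torus $T_1 \subset M$ with
\begin{displaymath}
X(T_1) \otimes \bQ = \bQ[\Hom(L',K)]/\bQ[\Hom(L,K)],
\end{displaymath}
where $\Hom$ denotes embeddings over $\bQ_{\ell}$. Now $\sigma$ is transitive on $\Hom(L,K)$. It is not transitive on $\Hom(L',K)$, because it fixes a $d$th root of $\ell$. Hence $\nu(T_1)>0$. As $T_0 \cap T_1$ is finite, we get $\nu(T_0T_1)>\dim T_0$, a contradiction.
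\end{proof}

\begin{corollary} \label{cor:types}
Let $T$ be a good torus, with Weyl group $W$. For every $s \in W$, the group $G$ has a good torus of type $\det(1-xs\sigma \mid X(T))$.
\end{corollary}

\begin{proof}
It is standard that a quasi-split group with an unramified maximal torus $T$ has a maximal torus of each of these types \cite[Lemma~3.6]{lp}. (Such a group has a reductive model over $\bZ_{\ell}$. Lang's theorem gives the torus in the special fiber, and Hensel's lemma lifts it.) By hypothesis, there is then a good torus of the same type.
\end{proof}

\subsection{The group generated by the good tori}

Let $A_{\cO} \subset \rM_n(\cO)$ be the $\cO$-span of $\Gamma$, and put $\Delta=G(K) \cap A_{\cO}^{\times}$. Let $T$ be a good torus and $\gamma$ an element as in the definition. The projection of $K^n$ onto the weight space of $\chi$ is
\begin{displaymath}
e_{\chi}=\prod_{\psi \ne \chi} \frac{\gamma-\psi(\gamma)}{\chi(\gamma)-\psi(\gamma)},
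\end{displaymath}
where $\psi$ runs over the other weights. The denominators are units, so $e_{\chi} \in A_{\cO}$. The points of $T(K)$ are the matrices $\sum_{\chi} t(\chi) e_{\chi}$ with $t \in \Hom(X(T),K^{\times})$, and those for which $t$ takes values in $\cO^{\times}$ belong to $\Delta$. The reductions of the latter form a torus
\begin{displaymath}
\ol{T}=\Big\{ \sum_{\chi} t(\chi) \ol{e}_{\chi} \ : \ t \in \Hom(X(T),k^{\times}) \Big\} \subset \GL_n(k),
\end{displaymath}
which has the same character group, weights, and multiplicities as $T$. Since $\sigma(e_{\chi})=e_{\sigma\chi}$, the torus $\ol{T}$ is defined over $\bF_{\ell}$, and the identification $X(\ol{T})=X(T)$ respects $\sigma$.

Let $H \subset \GL_n(k)$ be the subgroup generated by the $\ol{T}$, as $T$ runs over all good tori. It is closed and connected \cite[Proposition~2.2]{borel}. It is stable under $\sigma$, and so defined over $\bF_{\ell}$. By construction, \emph{every element of $H$ is the reduction of an element of $\Delta$.} Let $H'$ be the quotient of $H$ by its unipotent radical, a connected reductive group over $\bF_{\ell}$.

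\begin{proposition} \label{prop:datum}
For every good torus $T$, the torus $\ol{T}$ maps isomorphically onto a maximal torus of $H'$, and the root data of $(G,T)$ and $(H',\ol{T})$ coincide.
\end{proposition}

\begin{proof}
An element of $\Delta$ has the characteristic polynomial of a point of $T(K)$. The eigenvalues of this point are units, so it reduces to a point of $\ol{T}$. Thus every element of $H$ has the characteristic polynomial of an element of $\ol{T}$. The characteristic polynomial map has finite fibers on any torus, so no torus in $H$ has larger dimension than $\ol{T}$. This proves the first claim. Let $\Phi, \Phi' \subset X(T)$ be the roots of $G$ and $H'$, and let $W$ and $W'$ be the Weyl groups.

We next show that $\Phi' \subset \Phi$. Let $\fg=\Lie(G_K) \cap \rM_n(\cO)$, and let $\ol{\fg}$ be its image in $\rM_n(k)$. Since $\Delta$ normalizes $\fg$, the group $H$ normalizes $\ol{\fg}$, and so $[\ol{\fg},\Lie(H)] \subset \ol{\fg}$. Let $\beta \in \Phi'$, with coroot $\beta^{\vee}$, and choose a non-zero $y \in \Lie(H)$ of weight $\beta$. The matrix $h=\sum_{\chi} \langle \chi,\beta^{\vee} \rangle e_{\chi}$ is integral and lies in $\Lie(T_K)$, so it belongs to $\fg$. Hence $2y=[\ol{h},y] \in \ol{\fg}$. As $\ell$ is odd, $y$ is the reduction of some $z \in \fg$. The component of $z$ of weight $\beta$ is $\sum_{\chi-\psi=\beta} e_{\chi} z e_{\psi}$. It reduces to $y$, and so is non-zero. Thus $\beta \in \Phi$.

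We now count. Let $s \in W$, and let $T_1$ be a good torus of type $\det(1-xs\sigma)$, as in Corollary~\ref{cor:types}. Then $\ol{T}_1$ and $\ol{T}$ are maximal tori of $H'$ defined over $\bF_{\ell}$. Conjugating one to the other over $k$ carries the action of $\sigma$ on $X(\ol{T}_1)$ to the action of $s'\sigma$ on $X(\ol{T})$, for some $s' \in W'$. Therefore
\begin{displaymath}
\{\det(1-xs\sigma) : s \in W\} \subset \{\det(1-xs'\sigma) : s' \in W'\}.
\end{displaymath}
Lemma~\ref{lem:lcm} gives $\#\Phi \le \#\Phi'$, and so $\Phi=\Phi'$.

Finally, both $W$ and $W'$ permute the weights, the latter because $H'$ acts on the semi-simplification of the $H$-module $k^n$. The product of the reflections in $W$ and $W'$ attached to a given root thus has finite order. It is also unipotent, and hence trivial. So the coroots agree.
\end{proof}

\subsection{Semi-simplicity of the reduced algebra}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
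Fix a good torus and a system of positive roots, with half-sum $\delta$. Let $V_{\lambda}$ run over the distinct irreducible constituents of $K^n$ under $G$, indexed by their highest weights. By Proposition~\ref{prop:datum}, there is an irreducible representation $U_{\lambda}$ of $H'$ of highest weight $\lambda$. Its character is given by Weyl's formula provided that $\langle \lambda+\delta,\alpha^{\vee} \rangle \le \ell$ for all positive roots $\alpha$ \cite[II.5.6, II.5.10]{jantzen}. This holds here: we have $\langle \lambda,\alpha^{\vee} \rangle<n$ because $\dim V_{\lambda} \le n$, and $\langle \delta,\alpha^{\vee} \rangle \le n^2$ because the height of a coroot is at most the number of positive roots.

Thus $U_{\lambda}$ and $V_{\lambda}$ have the same character. So do $k^n$ and $K^n$, and it follows that the $U_{\lambda}$ are the composition factors of $k^n$ under $H$. The $k$-span of $H$ therefore surjects onto $\prod_{\lambda} \End(U_{\lambda})$. This span lies in the image of $A(\Gamma) \otimes k$ in $\rM_n(k)$. On the other hand, since $\Gamma$ is Zariski dense in $G$, we have
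\begin{displaymath}
\dim (A(\Gamma) \otimes k)=\dim (A(\Gamma) \otimes K)=\sum_{\lambda} (\dim V_{\lambda})^2=\sum_{\lambda} (\dim U_{\lambda})^2.
\end{displaymath}
We conclude that $A(\Gamma) \otimes k \cong \prod_{\lambda} \End(U_{\lambda})$.
\end{proof}

\subsection{Proof of the main theorem} \label{ss:proof}

As in \cite{psw}, we first restrict scalars. The representations $\rho_{\ell}=\bigoplus_{v \mid \ell} \rho_v$, viewed over $\bQ_{\ell}$, are semi-simple and form a compatible system with polynomials $\mathrm{N}_{E/\bQ}(P_w)$. Once $\ol{E}_v$ is identified with $K$, each $\rho_{v,i}$ is a constituent of $\rho_{\ell} \otimes K$. We may therefore assume $E=\bQ$.

Let $F^{\circ}$ be as in Theorem~\ref{thm:serre}, and put $\Gamma=\rho_{\ell}(\Gamma_F)$ and $\Gamma^{\circ}=\rho_{\ell}(\Gamma_{F^{\circ}})$. Apply Theorems~\ref{thm:enough} and~\ref{thm:local} over $F^{\circ}$. We obtain a set $\Pi' \subset \Pi$ of density~1 such that, for $\ell \in \Pi'$, the algebra $A(\Gamma^{\circ}) \otimes k$ is semi-simple and $\ell>[F^{\circ}:F]$. Fix $\ell \in \Pi'$ and let $A$ be the $\bZ_{\ell}$-span of $\Gamma$. Any $A \otimes k$-module is an $A(\Gamma^{\circ}) \otimes k$-module, and so is semi-simple under $\Gamma^{\circ}$. Averaging projections over $\Gamma/\Gamma^{\circ}$ shows that it is semi-simple under $\Gamma$. Thus $A \otimes k$ is semi-simple.

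Let the $V_i$ be the distinct irreducible constituents of $\rho_{\ell} \otimes K$, so that $A \otimes K=\prod_i \End(V_i)$. Let the $U_j$ be the distinct simple $A \otimes k$-modules, and let $d_{ij}$ be the multiplicity of $U_j$ in $\ol{V}_i$. Computing the rank of $A$ over $K$ and over $k$ gives
\begin{displaymath}
\sum_i \Big( \sum_j d_{ij} \dim U_j \Big)^2=\sum_j (\dim U_j)^2.
\end{displaymath}
No row of the matrix $(d_{ij})$ vanishes. No column vanishes either, by the Brauer--Nesbitt theorem applied to the regular representation of $A$. The equality therefore forces $(d_{ij})$ to be a permutation matrix. In other words, the $\ol{V}_i$ are irreducible and pairwise non-isomorphic. \qed

\subsection{Further results}

In \cite[\S 3.6]{psw}, the bound on the index is used to treat all extensions of $F$ of bounded degree at once, for Lie-irreducible systems. Our argument gives such uniformity as well.

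\begin{corollary}
Given $d \ge 1$, one can choose $\Pi'$ so that the conclusion of Theorem~\ref{thm:main} holds for $\{\rho_v \vert_{\Gamma_L}\}$ for every extension $L/F$ of degree at most $d$.
\end{corollary}

\begin{proof}
Take $N \ge d!$ in \S\ref{s:frob}. Distinct roots of a generic $P_w$ then have distinct $d!$th powers. So the proof of Theorem~\ref{thm:enough} still works if, in the definition of a good torus, we require $\gamma$ to be a $d!$th power in $\Gamma$. Such an element lies in every subgroup of index at most $d$. Hence, for $\ell$ in a set of density~1, all the groups $\rho_{\ell}(\Gamma_{LF^{\circ}})$ have enough good tori. Now repeat \S\ref{ss:proof} with $LF^{\circ}/L$ in place of $F^{\circ}/F$.
\end{proof}

\end{document}
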